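\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gram}{Gram}
\newcommand{\E}{{\rm E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Exactly optimal random designs for least squares\\ via level set comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under a random design, the variance of the least squares estimator is the expected trace of an inverse Gram matrix.
In this study, we ask which distribution of the covariates minimizes it for a given sample size $n$ and dimension $d$.
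First, we prove that the uniform distribution on the sphere is the minimizer among all distributions on the complex unit ball for every $n>d \geq 2$, and that it is unique up to phase.
The minimum is an explicit one-dimensional integral, which replaces the known distribution-free lower bound by a sharp one.
Next, for complex unit vectors and a Poisson sample size, we show that the same distribution minimizes the expected trace of every operator convex function of the Gram matrix.
Then, we treat $n<d$, where we obtain the exact minimum for both real and complex covariates under a second moment constraint alone.
The real case with $n>d$ is left open.
\end{abstract}

\section{Introduction}
Consider the linear model
\begin{align*}
	y_i = x_i^* \beta + \xi_i, \quad i=1,\dots,n,
\end{align*}
where $\beta \in \F^d$ with $\F=\R$ or $\C$, the covariates $x_1,\dots,x_n$ are drawn independently from a distribution $\mu$ on $\F^d$, and the errors are independent of the covariates and of each other, with mean zero and variance one.
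Let $X$ be the matrix with rows $x_i^*$, and put $S=X^*X=\sum_i x_i x_i^*$ and $G=XX^*$.
The total variance of the least squares estimator of minimum norm given $X$, averaged over $X$, is
\begin{align*}
	R_n(\mu) := \begin{cases} \E [\tr S^{-1}], & n \geq d, \\ \E [\tr G^{-1}], & n \leq d, \end{cases}
\end{align*}
where the trace of the inverse of a singular matrix is $+\infty$.
For $n \geq d$, this is the mean squared error of least squares.
For $n<d$, it is the variance term of the minimum norm interpolator \cite{Hastie}.
For complex covariates, it is also the noise amplification of zero-forcing with random signatures or channels \cite{Tulino}.
Once the scale of the covariates is fixed, which distribution $\mu$ minimizes $R_n(\mu)$?

The classical theory of optimal design \cite{Pukelsheim} answers this question after replacing $S$ by its mean, which is appropriate when $n \to \infty$.
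It does not distinguish between distributions with the same covariance, although their risks can be finite or infinite.
For finite $n \geq d$, Mourtada \cite{Mourtada} proved a lower bound that holds for every distribution, and he deduced that Gaussian covariates are almost the most favorable ones.
In the normalization $\E[xx^*]=I_d/d$, the bound is $d^2/(n-d+1)$, while complex Gaussian covariates give $d^2/(n-d)$.
These values differ by a factor of two at $n=d+1$.
For random subsets of finite frames, the corresponding question is the subject of the superiority conjecture for equiangular tight frames \cite{Haikin}, which concerns the high-dimensional limit.
From the viewpoint of potential theory, $R_n$ is an energy with $n$ inputs.
The case $n=2$ on the sphere reduces to moment inequalities of Welch type \cite{Welch,Tan}.
Bilyk et al.~\cite{Bilyk} developed criteria for the optimality of the uniform distribution for kernels with more inputs, based on a multivariate form of positive definiteness.
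We are not aware of any earlier work that identifies the minimizer of $R_n$ for general finite $n$ and $d$.

In this study, we solve this problem on the complex unit ball.
Let $\sigma$ be the uniform distribution on the unit sphere of $\F^d$.
We show that
\begin{align*}
	R_n(\mu) \geq R_n(\sigma)
\end{align*}
for every $n$, every $d \geq 2$ and every distribution $\mu$ on the unit ball of $\C^d$.
The right hand side is finite unless $n=d$, and we compute it explicitly.
For $n<d$, the inequality holds under the weaker constraint $\E|x|^2 \leq 1$, and it also holds for real covariates when $n \leq d-2$.
No smoothness, symmetry or isotropy of $\mu$ is assumed.

Our proof does not use convexity of $R_n$ in $\mu$.
For $n>d$, we attach to the design a complex Gaussian vector $\theta$ with covariance $S^{-1}$, so that $R_n(\mu)=\E|\theta|^2$.
There is a function $T(\theta)$ whose distribution is the same for all nondegenerate $\mu$.
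The conditional mean of $|\theta|^2$ given $T=t$ satisfies a differential inequality in $t$, which is an equality for $\sigma$.
Hence, $\sigma$ is optimal on each level set of $T$ separately.
This step is similar in form to volume comparison in Riemannian geometry \cite{Petersen}.

The remaining sections proceed as follows.
Section~\ref{sec_pre} recalls the known lower bound and a formula for expected determinants.
Section~\ref{sec_level} develops the level set comparison.
Sections~\ref{sec_tall} and \ref{sec_poisson} apply it to least squares and to operator convex criteria.
Section~\ref{sec_wide} treats the case $n<d$ by a separate argument.
Section~\ref{sec_example} gives numerical examples, and Section~\ref{sec_concl} describes what remains open.

There are three main results: (1) the exact and unique optimal complex design for $n>d$ (Theorem~\ref{th_tall}), (2) its simultaneous optimality for all operator convex criteria under Poisson sampling (Theorem~\ref{th_poisson}), (3) the exact optimal real and complex design for $n<d$ (Theorem~\ref{th_wide}).
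For real covariates with $n>d$, our lower bound is valid but not attained, and we do not identify the minimizer.

We use the following notation.
The Euclidean norm is $|\cdot|$, and the L\"{o}wner order is $\preceq$.
For a Hermitian matrix $A$, the $j$-th elementary symmetric function of its eigenvalues is $e_j(A)$.
The Gram matrix of $v_1,\dots,v_j$ is $\Gram(v_1,\dots,v_j)$, and $(a)_j=a(a-1)\cdots(a-j+1)$.
The direction of $x$ is $u=x/|x|$, with an arbitrary fixed choice when $x=0$.
A distribution is called nondegenerate if every linear hyperplane has probability zero.
It is called uniform up to phase if $xx^*$ has the same distribution as under $\sigma$.

\section{Preliminaries}\label{sec_pre}
\subsection{Distribution-free lower bound}
Let $\Sigma=\E[xx^*]$.
The following result is due to Mourtada \cite{Mourtada}.

\begin{proposition}\label{prop_mourtada}
	Let $\F=\R$ and $n \geq d$, and let $\mu$ be nondegenerate with finite second moments.
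	For standard Gaussian errors, the minimax value of $\E[(\hat{\beta}-\beta)^* \Sigma (\hat{\beta}-\beta)]$ over $\beta \in \R^d$ is attained by least squares, and it equals
	\begin{align*}
		\E [\tr (\Sigma S^{-1})] \geq \frac{d}{n-d+1}.
	\end{align*}
\end{proposition}

The left hand side is $\E[\ell/(1-\ell)]$, where $\ell$ is the leverage of one point among $n+1$ points.
The bound follows from $\E[\ell]=d/(n+1)$ and Jensen's inequality, and this argument works over $\C$ as well.
After a linear change of covariates, we have $\Sigma=I_d/d$ and the minimax risk is $R_n(\mu)/d$.
We use Proposition~\ref{prop_mourtada} only for comparison.

\subsection{Expected determinants}
The following identities are standard consequences of the Cauchy--Binet formula.
They are the basis of volume sampling \cite{Vaart,Derezinski}.

\begin{lemma}\label{lem_cb}
	For vectors $v_1,\dots,v_n \in \F^d$ and a finite measure $\eta$ on $\F^d$ with bounded support,
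	\begin{align*}
		e_j \Big( \sum_{i=1}^n v_i v_i^* \Big) &= \sum_{i_1<\dots<i_j} \det \Gram (v_{i_1},\dots,v_{i_j}), \\
		\int \det \Gram (v_1,\dots,v_j) \, \dd \eta(v_1) \cdots \dd \eta(v_j) &= j! \, e_j \Big( \int v v^* \, \dd \eta(v) \Big).
	\end{align*}
\end{lemma}

We also use the Gaussian integrals
\begin{align}\label{gauss}
	\frac{\det B}{\pi^d} \int_{\C^d} e^{-\theta^* B \theta} \, \dd \theta = 1, \quad \frac{\det B}{\pi^d} \int_{\C^d} |\theta|^2 e^{-\theta^* B \theta} \, \dd \theta = \tr B^{-1}
\end{align}
for positive definite $B$.
Averaging the integrands over a random matrix $B$ before integrating in $\theta$ is a familiar device in the supersymmetry method \cite{Efetov}.

\section{Level set comparison}\label{sec_level}
\subsection{A distribution-free law}
In this section, $d \geq 2$ and $\mu$ is a distribution on the unit sphere of $\C^d$.
Fix $N>0$ and $\lambda \geq 0$.
When $\lambda=0$, we assume that $\mu$ is nondegenerate.
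For $\theta \in \C^d$, define
\begin{align*}
	\phi(\theta) &:= \int e^{-|x^* \theta|^2} \dd \mu(x), \\
	T(\theta) &:= \lambda |\theta|^2 + N (1-\phi(\theta)), \\
	M(\theta) &:= \lambda I_d + N \int e^{-|x^* \theta|^2} x x^* \, \dd \mu(x).
\end{align*}
These functions are smooth, and $M(\theta)$ is positive definite.
Since $|x|=1$,
\begin{align}\label{trace}
	\tr M(\theta) = \lambda d + N - T(\theta) + \lambda |\theta|^2.
\end{align}
Let $t_*=\infty$ if $\lambda>0$ and $t_*=N$ if $\lambda=0$.
We introduce the measure $\dd \nu(\theta) := \pi^{-d} \det M(\theta) \, \dd \theta$.

\begin{lemma}\label{lem_density}
	If the sample size is Poisson with mean $N$ and independent of the covariates, then
	\begin{align}\label{poisson_density}
		\E \left[ \det (\lambda I_d+S) \, e^{-\theta^* (\lambda I_d+S) \theta} \right] = e^{-T(\theta)} \det M(\theta).
	\end{align}
	If the sample size is a fixed $n \geq d$ and $(\lambda,N)=(0,1)$, then
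	\begin{align}\label{fixed_density}
		\E \left[ \det S \, e^{-\theta^* S \theta} \right] = (n)_d \, (1-T(\theta))^{n-d} \det M(\theta).
	\end{align}
\end{lemma}
\begin{proof}
	Let $M_0=\int e^{-|x^*\theta|^2} xx^* \dd \mu(x)$.
	For a fixed sample size $n$, we have $e^{-\theta^* S\theta}=\prod_i e^{-|x_i^*\theta|^2}$.
	Thus, Lemma~\ref{lem_cb} with $\dd \eta = e^{-|x^*\theta|^2} \dd \mu$ gives
	\begin{align*}
		\E \left[ e_j(S) e^{-\theta^* S \theta} \right] = (n)_j \, \phi^{n-j} e_j(M_0).
	\end{align*}
	The case $j=d$ is \eqref{fixed_density}.
	For a Poisson sample size, the mean of $(n)_j \phi^{n-j}$ is $N^j e^{-N(1-\phi)}$.
	Multiplying by $\lambda^{d-j} e^{-\lambda|\theta|^2}$ and summing over $j=0,\dots,d$, we obtain \eqref{poisson_density}.
\end{proof}

\begin{lemma}\label{lem_law}
	The image of $\nu$ under $T$ has the density $t^{d-1}/(d-1)!$ on $(0,t_*)$.
\end{lemma}
\begin{proof}
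	For $s>0$, replacing $(\lambda,N)$ by $(s\lambda,sN)$ multiplies $T$ and $M$ by $s$.
	Integrating \eqref{poisson_density} over $\theta$ and using \eqref{gauss}, we obtain
	\begin{align*}
		s^d \int e^{-sT} \dd \nu = {\rm Pr} [\det (s \lambda I_d+S)>0],
	\end{align*}
	where the sample size is Poisson with mean $sN$.
	If $\lambda>0$, this probability is one.
	If $\lambda=0$, any $d$ sample points are almost surely linearly independent, so it is the probability that the sample size is at least $d$.
	In both cases, it equals
	\begin{align*}
		s^d \int_0^{t_*} e^{-st} \frac{t^{d-1}}{(d-1)!} \, \dd t.
	\end{align*}
	The lemma follows from the uniqueness of the Laplace transform.
\end{proof}

Lemma~\ref{lem_law} is an instance of the Duistermaat--Heckman theorem \cite{DH}: the matrix $M$ defines a K\"{a}hler metric, and $T$ is the moment map of the action $\theta \mapsto e^{i\alpha}\theta$.
A similar distribution-free law appears in scenario optimization \cite{Campi}.

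\subsection{Averages over level sets}
For a unit vector $\omega$, the function $\rho \mapsto T(\sqrt{\rho}\,\omega)$ has the derivative $\omega^* M(\sqrt{\rho}\,\omega) \omega>0$.
It increases from $0$ to $t_*$, where nondegeneracy is used if $\lambda=0$.
Hence, $\theta \mapsto (\theta/|\theta|,T(\theta))$ is a diffeomorphism from $\C^d \setminus \{0\}$ onto the product of the unit sphere and $(0,t_*)$.
In these coordinates, $\nu$ has a smooth positive density.
Let $\langle g \rangle_t$ denote the mean of $g$ over the level set $\{T=t\}$ with respect to this density, normalized to have total mass one.
If $g$ is smooth away from the origin, then $\langle g \rangle_t$ is smooth in $t$.
By Lemma~\ref{lem_law},
\begin{align}\label{coarea}
	\int h(T) \, g \, \dd \nu = \int_0^{t_*} h(t) \langle g \rangle_t \frac{t^{d-1}}{(d-1)!} \, \dd t
\end{align}
whenever the integrand is nonnegative or integrable.
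We put
\begin{align*}
	r_\mu(t) := \langle |\theta|^2 \rangle_t, \quad P_\theta := I_d - \frac{\theta \theta^*}{|\theta|^2}.
\end{align*}
Since $T$ has a positive minimum on each sphere around the origin and increases along rays, $r_\mu(t) \to 0$ as $t \to 0$.

\begin{lemma}\label{lem_identity}
	For every $t \in (0,t_*)$,
	\begin{align}
		\frac{\dd}{\dd t} \left( t^{d-1} r_\mu(t) \right) &= t^{d-1} \langle \tr M^{-1} \rangle_t, \label{id1} \\
		\left\langle \frac{\tr (P_\theta M^{-1})}{|\theta|^2} \right\rangle_t &= \frac{d-1}{t}. \label{id2}
	\end{align}
\end{lemma}
\begin{proof}
	Let $\partial_j=\partial/\partial \theta_j$ be the Wirtinger derivative, so that $\partial_j \theta_k=\delta_{jk}$ and $\partial_j \bar{\theta}_k=0$.
	In this proof, $x_j$ denotes the $j$-th coordinate of $x$.
	Since $\partial_j |x^*\theta|^2 = (\theta^* x) \bar{x}_j$, we have
	\begin{align*}
		\partial_j T = (\theta^* M)_j, \quad \partial_k M_{ij} = -N \int e^{-|x^*\theta|^2} (\theta^* x) \, x_i \bar{x}_j \bar{x}_k \, \dd \mu(x).
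	\end{align*}
	The second expression is symmetric in $j$ and $k$.
	Thus, by Lemma~\ref{lem_piola}, the matrix $A=(\det M) M^{-1}$ satisfies $\sum_j \partial_j A_{ji}=0$ for every $i$.
	For a smooth function $w$, it follows that
	\begin{align}\label{divergence}
		\sum_{j=1}^d \partial_j \left( w \, (A\theta)_j \right) = w \tr A + \sum_{j=1}^d (\partial_j w) (A \theta)_j.
	\end{align}

	Let $h$ be smooth with compact support in $(0,t_*)$.
	Then, $h(T)$ has compact support in $\C^d \setminus \{0\}$.
	Therefore, the left hand side of \eqref{divergence} has integral zero for $w=h(T)$ and for $w=h(T)/|\theta|^2$.
	Using $\theta^* M A \theta=|\theta|^2 \det M$ and $\partial_j |\theta|^2=\bar{\theta}_j$, we obtain
	\begin{align*}
		\int \left( h(T) \tr M^{-1} + h'(T) |\theta|^2 \right) \dd \nu &= 0, \\
		\int \left( h(T) \frac{\tr (P_\theta M^{-1})}{|\theta|^2} + h'(T) \right) \dd \nu &= 0.
	\end{align*}
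	Apply \eqref{coarea} and integrate the terms containing $h'$ by parts.
	Since $h$ is arbitrary, these two equations give \eqref{id1} and \eqref{id2}.
\end{proof}

\subsection{Comparison theorem}
We now compare $r_\mu$ with $r_\sigma$, both defined with the same $\lambda$ and $N$.

\begin{theorem}\label{th_compare}
	For every $t \in (0,t_*)$,
	\begin{align*}
		r_\mu(t) \geq r_\sigma(t).
	\end{align*}
	Equality holds for all $t$ if and only if $\mu$ is uniform up to phase.
\end{theorem}
\begin{proof}
	First, consider $\sigma$.
	By unitary invariance, the level set $\{T=t\}$ is the sphere $|\theta|^2=r_\sigma(t)$, and on this sphere
	\begin{align*}
		M(\theta) = \alpha_1(t) (I_d-P_\theta) + \alpha_2(t) P_\theta
	\end{align*}
	with positive $\alpha_1(t)$ and $\alpha_2(t)$.
	Let $z \sim \sigma$ and $\rho=r_\sigma(t)$.
	Since the coordinates $z_1$ and $z_2$ are exchangeable,
	\begin{align*}
		\alpha_2-\alpha_1 &= N \, \E \left[ e^{-\rho|z_1|^2} (|z_2|^2-|z_1|^2) \right] \\
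		&= \frac{N}{2} \E \left[ \left( e^{-\rho|z_1|^2}-e^{-\rho|z_2|^2} \right) (|z_2|^2-|z_1|^2) \right] > 0.
	\end{align*}
	Hence,
	\begin{align*}
		\kappa(t) := r_\sigma(t) \left( \frac{\alpha_2(t)^2}{\alpha_1(t)^2} - 1 \right) > 0.
	\end{align*}

	Next, consider a general $\mu$.
	On its level set $\{T=t\}$, let
	\begin{align*}
		C := I_d + \frac{\kappa(t)}{|\theta|^2} P_\theta.
	\end{align*}
	The Cauchy--Schwarz inequality for the matrices $C^{1/2}M^{-1/2}$ and $M^{1/2}$ gives
	\begin{align*}
		(\tr C^{1/2})^2 \leq \tr (C M^{-1}) \tr M,
	\end{align*}
	with equality if $M$ is proportional to $C^{1/2}$.
	By \eqref{trace}, this can be written as
	\begin{align}\label{pointwise}
		\tr (C M^{-1}) \geq g_t(|\theta|^2), \quad g_t(\rho) := \frac{\left( 1+(d-1) \sqrt{1+\kappa(t)/\rho} \right)^2}{\lambda d+N-t+\lambda \rho}.
	\end{align}
	We regard $g_t$ as a function on the interval of $\rho>0$ where the denominator is positive.
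	This interval contains $r_\sigma(t)$ and all values of $|\theta|^2$ on the level set, and thus it contains $r_\mu(t)$.
	By Lemma~\ref{lem_convex}, $g_t$ is decreasing and strictly convex.

	Combining \eqref{id1}, \eqref{id2} and \eqref{pointwise}, we obtain
	\begin{align}
		\frac{\dd}{\dd t} \left( t^{d-1} r_\mu(t) \right) &= t^{d-1} \left( \langle \tr (C M^{-1}) \rangle_t - \frac{(d-1)\kappa(t)}{t} \right) \nonumber \\
		&\geq t^{d-1} \left( \langle g_t(|\theta|^2) \rangle_t - \frac{(d-1)\kappa(t)}{t} \right). \label{ode}
	\end{align}
	For $\mu=\sigma$, the choice of $\kappa(t)$ gives $C^{1/2}=M/\alpha_1(t)$.
	Thus, \eqref{ode} is an equality in this case, with $\langle g_t(|\theta|^2) \rangle_t=g_t(r_\sigma(t))$.
	Let $\Delta(t)=t^{d-1}(r_\mu(t)-r_\sigma(t))$.
	Subtracting and using Jensen's inequality,
	\begin{align}\label{gap}
		\Delta'(t) \geq t^{d-1} \left( \langle g_t(|\theta|^2) \rangle_t - g_t(r_\sigma(t)) \right) \geq t^{d-1} \left( g_t(r_\mu(t)) - g_t(r_\sigma(t)) \right).
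	\end{align}
	Therefore, $\Delta'(t) \geq 0$ whenever $\Delta(t) \leq 0$.
	The function $\Delta$ extends continuously to $t=0$ with $\Delta(0)=0$.
	If $\Delta(t_1)<0$ for some $t_1$, let $t_0$ be the last zero of $\Delta$ in $[0,t_1]$.
	Then, $\Delta$ is non-decreasing on $[t_0,t_1]$, which is a contradiction.
	Hence, $\Delta \geq 0$.

	Finally, suppose that $\Delta$ vanishes identically.
	Then, both inequalities in \eqref{gap} are equalities.
	By strict convexity, $|\theta|^2=r_\sigma(t)$ on the whole level set $\{T=t\}$ for every $t$.
	Thus, $\mu$ and $\sigma$ have the same function $\phi$.
	Comparing the Taylor coefficients of $\phi$ in $(\theta,\bar{\theta})$, we see that all moments of $xx^*$ agree under $\mu$ and $\sigma$.
	Since $xx^*$ is bounded, $\mu$ is uniform up to phase.
	The converse holds because $T$ and $M$ depend on $\mu$ only through the distribution of $xx^*$.
\end{proof}

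\section{Optimal design for least squares}\label{sec_tall}
We consider distributions on $\C^d$ that satisfy
\begin{align}\label{constraint}
	\E \left[ |x|^2 \mid u \right] \leq 1 \quad \text{almost surely}.
\end{align}
This class contains every distribution on the unit ball.
It also contains every distribution with $\E|x|^2 \leq 1$ whose norm and direction are independent.
Let
\begin{align*}
	\phi_0(\rho) := (d-1) \int_0^1 (1-s)^{d-2} e^{-\rho s} \, \dd s.
\end{align*}
For $z \sim \sigma$, the variable $|z_1|^2$ has the density $(d-1)(1-s)^{d-2}$ on $(0,1)$.
Thus, $\phi(\theta)=\phi_0(|\theta|^2)$ when $\mu=\sigma$.

\begin{theorem}\label{th_tall}
	Let $\F=\C$ and $n>d \geq 2$.
	For every distribution $\mu$ that satisfies \eqref{constraint},
	\begin{align}\label{optimal_risk}
		R_n(\mu) \geq R_n(\sigma) = \int_0^\infty \sum_{j=0}^{d-1} \binom{n}{j} (1-\phi_0(\rho))^j \phi_0(\rho)^{n-j} \, \dd \rho < \infty.
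	\end{align}
	Equality holds if and only if $\mu$ is uniform up to phase.
\end{theorem}
\begin{proof}
	First, suppose that $\mu$ is supported on the unit sphere.
	If a hyperplane has positive probability, then $S$ is singular with positive probability and $R_n(\mu)=\infty$.
	Otherwise, $S$ is almost surely invertible, and we apply Section~\ref{sec_level} with $(\lambda,N)=(0,1)$.
	From \eqref{gauss}, \eqref{fixed_density} and \eqref{coarea},
	\begin{align}\label{beta_mixture}
		R_n(\mu) = (n)_d \int |\theta|^2 (1-T)^{n-d} \, \dd \nu = \int_0^1 r_\mu(t) \frac{n! \, t^{d-1} (1-t)^{n-d}}{(d-1)! \, (n-d)!} \, \dd t.
	\end{align}
	In other words, $R_n(\mu)=\E[r_\mu(B)]$ with $B \sim {\rm Beta}(d,n-d+1)$.
	Thus, Theorem~\ref{th_compare} yields $R_n(\mu) \geq R_n(\sigma)$.

	Since $r_\sigma$ is the inverse function of $1-\phi_0$,
	\begin{align*}
		R_n(\sigma) = \int_0^\infty {\rm Pr} [B>1-\phi_0(\rho)] \, \dd \rho.
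	\end{align*}
	The variable $B$ is distributed as the $d$-th smallest of $n$ independent uniform variables, which gives the formula in \eqref{optimal_risk}.
	The integral is finite because $\phi_0(\rho) \leq (d-1)/\rho$ and $n-d+1 \geq 2$.
	Therefore, $R_n(\mu)=R_n(\sigma)$ implies $r_\mu=r_\sigma$ on $(0,1)$ by continuity, and then $\mu$ is uniform up to phase.

	Now, let $\mu$ satisfy \eqref{constraint}, and put $S_0=\sum_i u_i u_i^*$ and $\bar{S}=\E[S \mid u_1,\dots,u_n]$.
	Then, $\bar{S} \preceq S_0$.
	Since the trace of the inverse is convex and decreasing,
	\begin{align*}
		R_n(\mu) \geq \E [\tr \bar{S}^{-1}] \geq \E [\tr S_0^{-1}] \geq R_n(\sigma).
	\end{align*}
	If $R_n(\mu)=R_n(\sigma)$, then strict convexity and strict monotonicity give $S=\bar{S}=S_0$ almost surely.
	Taking traces, $\sum_i |x_i|^2=n$ almost surely, so $|x|=1$ by independence.
	Thus, we are in the first case.
	The converse is clear, since $S$ depends only on the matrices $x_ix_i^*$.
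\end{proof}

The same proof applies to $n=d$, where the integral in \eqref{optimal_risk} diverges.
Thus, $R_d(\mu)=\infty$ for every $\mu$ that satisfies \eqref{constraint}.
For $n>d$, the minimum has a simple approximation.

\begin{corollary}\label{cor_bound}
	For $\F=\C$ and $n>d \geq 2$,
	\begin{align*}
		\frac{d(d-1)}{n-d} < R_n(\sigma) < \frac{d(d-1)}{n-d} + 1.
	\end{align*}
\end{corollary}
\begin{proof}
	Integration by parts gives $\phi_0+\phi_0'=(d-1)(1-\phi_0)/\rho$.
	At $\rho=r_\sigma(t)$, we have $\phi_0=1-t$ and thus
	\begin{align*}
		r_\sigma(t) = (d-1) \frac{t}{1-t} - \frac{\rho \phi_0'(\rho)}{\phi_0(\rho)}.
	\end{align*}
	The function $\phi_0$ has a negative derivative, while $\rho \phi_0(\rho)=(d-1) \int_0^\rho (1-v/\rho)^{d-2} e^{-v} \dd v$ has a positive derivative.
	Hence, $0<-\rho \phi_0'/\phi_0<1$.
	The corollary follows from \eqref{beta_mixture} and $\E[B/(1-B)]=d/(n-d)$.
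\end{proof}

Theorem~\ref{th_tall} also gives a minimax property for every quadratic loss whose orientation is unknown.
Let $Q \succeq O$, and let $U$ range over the unitary matrices.
By averaging over the Haar measure,
\begin{align*}
	\max_U \E [\tr (U Q U^* S^{-1})] \geq \frac{\tr Q}{d} R_n(\mu) \geq \frac{\tr Q}{d} R_n(\sigma).
\end{align*}
Both inequalities are equalities for $\sigma$, because $\E[S^{-1}]$ is then a multiple of $I_d$.

Note that the theorem applies to any family of features with constant norm.
For example, let $x=d^{-1/2}(e^{i k_1 s},\dots,e^{i k_d s})^{\top}$ with a random sampling point $s$.
Then, \eqref{optimal_risk} bounds the noise amplification of trigonometric regression from below for all frequencies and all sampling distributions.

\section{Optimal design for operator convex criteria}\label{sec_poisson}
When the sample size is Poisson, as for users that arrive at random, the comparison extends to ridge regression.
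For complex Gaussian errors and the prior $\beta \sim {\rm CN}(0,\lambda^{-1}I_d)$, the Bayes risk is $\E[\tr(\lambda I_d+S)^{-1}]$.

We use the following representation \cite[Theorem~8.1]{Hiai}.
If $f$ is continuous and operator convex on $[0,\infty)$, then
\begin{align}\label{opconvex}
	f(s) = f(0) + a s + b s^2 + \int_{(0,\infty)} \left( \frac{s}{1+\lambda} - \frac{s}{s+\lambda} \right) \dd \tau(\lambda),
\end{align}
where $a \in \R$, $b \geq 0$ and $\tau$ is a nonnegative measure with $\int (1+\lambda)^{-2} \dd \tau(\lambda)<\infty$.

\begin{theorem}\label{th_poisson}
	Let $\mu$ be a distribution on the unit sphere of $\C^d$ with $d \geq 2$.
	Let the sample size be Poisson with mean $N>0$ and independent of the covariates.
	Then, for every $\lambda>0$,
	\begin{align}\label{ridge}
		\E_\mu [\tr (\lambda I_d+S)^{-1}] \geq \E_\sigma [\tr (\lambda I_d+S)^{-1}],
	\end{align}
	with equality if and only if $\mu$ is uniform up to phase.
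	Moreover, for every continuous operator convex function $f$ on $[0,\infty)$,
	\begin{align}\label{universal}
		\E_\mu [\tr f(S)] \geq \E_\sigma [\tr f(S)].
	\end{align}
\end{theorem}
\begin{proof}
	From \eqref{gauss}, \eqref{poisson_density} and \eqref{coarea},
	\begin{align*}
		\E_\mu [\tr (\lambda I_d+S)^{-1}] = \int |\theta|^2 e^{-T} \dd \nu = \int_0^\infty r_\mu(t) \frac{t^{d-1} e^{-t}}{(d-1)!} \, \dd t.
	\end{align*}
	This quantity is at most $d/\lambda$, so Theorem~\ref{th_compare} gives \eqref{ridge} and its equality condition.

	For \eqref{universal}, we check each term of \eqref{opconvex}.
	We have $\E_\mu[\tr S]=N$ for every $\mu$.
	Since $\tr \Sigma=1$,
	\begin{align*}
		\E_\mu [\tr S^2] = N + N^2 \tr \Sigma^2 \geq N + N^2/d = \E_\sigma [\tr S^2].
	\end{align*}
	Also, $-s/(s+\lambda)=\lambda/(s+\lambda)-1$, so \eqref{ridge} applies to the integrand for each $\lambda$.
	The absolute value of the integrand is at most $(1+s^2)/(1+\lambda)^2$, which justifies Fubini's theorem.
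	Hence, we obtain \eqref{universal}.
\end{proof}

Theorem~\ref{th_poisson} shows that one design is optimal for many criteria at once.
The choice $f(s)=-\log(1+s/\lambda)$ shows that $\sigma$ maximizes the information gain, or equivalently the ergodic sum capacity, at every signal-to-noise ratio.
The choices $f(s)=s \log s$ and $f(s)=-s^{p}$ with $0<p<1$ show that it maximizes $\E[-\tr (S \log S)]$ and $\E[\tr S^{p}]$.

Operator convexity cannot be replaced by convexity.
Let $f(s)=|s-1|$.
For sample sizes zero and one, $\tr f(S)$ does not depend on the covariates.
For sample size two, it equals $d-2+2|x_1^*x_2|$.
The mean of $|x_1^*x_2|$ is $1/d$ when $\mu$ is uniform on an orthonormal basis, whereas $\E_\sigma|x_1^*x_2|>\E_\sigma|x_1^*x_2|^2=1/d$.
Larger sample sizes contribute $O(N^3)$.
Therefore, \eqref{universal} fails for this $f$ when $N$ is small.

\section{Optimal design for minimum norm interpolation}\label{sec_wide}
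We now turn to $n<d$, and we allow both fields.
Let $k=2$ if $\F=\R$ and $k=1$ if $\F=\C$, and put $D=d-k$.
The proof below is a regularized form of a Blaschke--Petkantschin argument \cite{Schneider}: we condition the sample to be nearly orthogonal to a random $k$-dimensional subspace.

For $\theta \in \C^d$, we define a subspace $H_\theta \subset \F^d$ and a number $a(\theta)$ as follows.
If $\F=\C$, let $H_\theta=\C\theta$ and $a(\theta)=|\theta|^2$.
If $\F=\R$, let $H_\theta$ be the span of ${\rm Re}\,\theta$ and ${\rm Im}\,\theta$, and let $a(\theta)$ be twice the area of the parallelogram spanned by these two vectors.
Let $\Pi_\theta$ be the orthogonal projection of $\F^d$ onto $H_\theta^{\perp}$.
On the open set $\{a>0\}$, this projection has rank $D$ and depends continuously on $\theta$.

\begin{theorem}\label{th_wide}
	Let $\F=\R$ or $\C$, and let $1 \leq n \leq D$.
	For every distribution $\mu$ on $\F^d$,
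	\begin{align}\label{wide}
		R_n(\mu) \geq \frac{nD}{D-n+1} \left( \E |x|^{-2/n} \right)^n,
	\end{align}
	and equality holds for $\sigma$.
	In particular, $\sigma$ minimizes $R_n(\mu)$ under the constraint $\E|x|^2 \leq 1$.
	The minimum is $n(d-2)/(d-n-1)$ for $\F=\R$ and $n(d-1)/(d-n)$ for $\F=\C$.
\end{theorem}
\begin{proof}
	The case $n=1$ is trivial, so let $m=n-1 \geq 1$.
	We may assume that $R_n(\mu)<\infty$.
	Then, $x_1,\dots,x_n$ are almost surely linearly independent.
	Put $w(x)=|x|^{-2}$ and $\Gamma_j=\Gram(u_1,\dots,u_j)$.
	By exchangeability and Cramer's rule, $R_n(\mu)=nq$, where
	\begin{align*}
		q := \E [(G^{-1})_{nn}] = \E \left[ w(x_n) \frac{\det \Gamma_m}{\det \Gamma_n} \right].
	\end{align*}
	The ratio of determinants is at least one, so $w$ is integrable.

	Let $\theta$ have the density $\pi^{-d}e^{-|\theta|^2}$ on $\C^d$, and let $\E_\theta$ denote the expectation over $\theta$.
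	For $\varepsilon>0$, define
	\begin{align*}
		K_\varepsilon(x,\theta) := \varepsilon^{-1} \exp (-|u^*\theta|^2/\varepsilon).
	\end{align*}
	For fixed $x_1,\dots,x_j$ and a nonnegative function $F$, a linear change of variables gives
	\begin{align}\label{tilt}
		\E_\theta \Big[ F(\theta) \prod_{i=1}^j K_\varepsilon(x_i,\theta) \Big] = \frac{\E_\theta [F(L_\varepsilon \theta)]}{\det (\varepsilon I_j+\Gamma_j)}, \quad L_\varepsilon := \Big( I_d+\varepsilon^{-1} \sum_{i=1}^j u_i u_i^* \Big)^{-1/2}.
	\end{align}
	For $0 \leq s \leq 1$, let
	\begin{align*}
		W(\theta) &:= \int w(x) K_\varepsilon(x,\theta) \, \dd \mu(x), \\
		V_s(\theta) &:= \int \det \Gram (\Pi_\theta u_1,\dots,\Pi_\theta u_m) \prod_{i=1}^m w(x_i)^s K_\varepsilon(x_i,\theta) \, \dd \mu(x_i).
	\end{align*}

	First, we bound $\E_\theta[WV_0]$ from above.
	An orthogonal projection does not increase a Gram determinant.
	Thus, \eqref{tilt} with $j=n$ and $F=1$ yields
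	\begin{align}\label{upper}
		\E_\theta [W V_0] \leq \E \left[ w(x_n) \frac{\det \Gamma_m}{\det (\varepsilon I_n+\Gamma_n)} \right] \leq q.
	\end{align}

	Next, we bound $WV_0$ from below.
	By Lemma~\ref{lem_cb}, $V_1=m! \, e_m(Z)$, where
	\begin{align*}
		Z = \int w(x) K_\varepsilon(x,\theta) \, \Pi_\theta u u^* \Pi_\theta \, \dd \mu(x).
	\end{align*}
	For almost every $\theta$, this matrix is positive semidefinite with rank at most $D$ and trace at most $W$.
	Hence, Maclaurin's inequality gives $V_1 \leq (D)_m (W/D)^m$.
	Also, H\"{o}lder's inequality gives $V_{1/n} \leq V_0^{m/n} V_1^{1/n}$.
	Therefore,
	\begin{align}\label{lower}
		W V_0 \geq \frac{D}{(D)_m^{1/m}} V_1^{1/m} V_0 \geq \frac{D}{(D)_m^{1/m}} V_{1/n}^{n/m}.
	\end{align}
	By Lemma~\ref{lem_gamma}, $a(\theta)$ has the gamma distribution with shape $D+1$, so $\E_\theta[a^{-n}]=1/(D)_n$.
	Another application of H\"{o}lder's inequality gives
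	\begin{align*}
		\E_\theta [V_{1/n}^{n/m}] \geq (D)_n^{1/m} \left( \E_\theta [V_{1/n}/a] \right)^{n/m}.
	\end{align*}
	Combining this with \eqref{upper}, \eqref{lower} and $(D)_n=(D)_m(D-m)$, we obtain
	\begin{align}\label{before_limit}
		q \geq D (D-m)^{1/m} \left( \E_\theta [V_{1/n}/a] \right)^{n/m}.
	\end{align}

	Now, we let $\varepsilon \to 0$.
	By \eqref{tilt} with $j=m$,
	\begin{align*}
		\E_\theta [V_{1/n}/a] = \E \, \E_\theta \left[ \frac{\det \Gram (\Pi_{L_\varepsilon \theta} u_1,\dots,\Pi_{L_\varepsilon \theta} u_m)}{a(L_\varepsilon \theta) \det (\varepsilon I_m+\Gamma_m)} \prod_{i=1}^m w(x_i)^{1/n} \right].
	\end{align*}
	For almost every sample, $L_\varepsilon$ converges to the projection $L_0$ onto the orthogonal complement of $u_1,\dots,u_m$.
	By Lemma~\ref{lem_gamma}, the conditional distribution of $a(L_0\theta)$ given the sample is the gamma distribution with shape $D-m+1 \geq 2$.
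	In particular, $a(L_0\theta)>0$ almost surely and $\E_\theta[1/a(L_0\theta)]=1/(D-m)$.
	Since $H_{L_0\theta}$ is orthogonal to $u_1,\dots,u_m$, we have $\Pi_{L_\varepsilon\theta}u_i \to u_i$, and the ratio of the two determinants tends to one.
	Thus, Fatou's lemma yields
	\begin{align*}
		\liminf_{\varepsilon \to 0} \E_\theta [V_{1/n}/a] \geq \frac{(\E [w^{1/n}])^m}{D-m}.
	\end{align*}
	Substituting into \eqref{before_limit} gives $q \geq D (D-m)^{-1} (\E[w^{1/n}])^n$, which is \eqref{wide}.

	For $\mu=\sigma$, the ratio $\det \Gamma_n/\det \Gamma_m$ is the squared distance from $u_n$ to an independent $m$-dimensional subspace.
	It follows ${\rm Beta}((d-m)/k,m/k)$, so $q=(d-k)/(d-m-k)=D/(D-m)$.
	Finally, $\E|x|^2 \leq 1$ implies $\E|x|^{-2/n} \geq 1$ by Jensen's inequality.
\end{proof}

The condition $n \leq D$ covers all $n \leq d$ for which $R_n(\sigma)$ is finite.
Together with Theorem~\ref{th_tall}, this determines the minimum of $R_n$ on the complex unit ball for all $n$ and all $d \geq 2$.

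\section{Numerical examples}\label{sec_example}
We compare the exact minimum for $\F=\C$ and $n>d$ with the bound $d^2/(n-d+1)$ from Proposition~\ref{prop_mourtada}, and with the risk $d^2/(n-d)$ of the Gaussian design ${\rm CN}(0,I_d/d)$.

For $d=2$, we have $\phi_0(\rho)=(1-e^{-\rho})/\rho$, and \eqref{optimal_risk} becomes $R_n(\sigma)=nJ_{n-1}-(n-1)J_n$, where
\begin{align*}
	J_j := \int_0^\infty \phi_0(\rho)^j \, \dd \rho = \frac{1}{(j-1)!} \sum_{i=1}^j (-1)^{j-i} \binom{j}{i} i^{j-1} \log i, \quad j \geq 2.
\end{align*}
This gives the first two rows of Table~\ref{tab_risk}.
The other rows follow from Corollary~\ref{cor_bound}.

\begin{table}[h]
	\centering
	\begin{tabular}{ccccc}
		\hline
		$d$ & $n$ & previous lower bound & minimum $R_n(\sigma)$ & Gaussian design \\
		\hline
		2 & 3 & 2 & $9 \log (4/3) \approx 2.589$ & 4 \\
		2 & 4 & $4/3$ & $72 \log 3-112 \log 2 \approx 1.468$ & 2 \\
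		10 & 11 & 50 & between 90 and 91 & 100 \\
		100 & 101 & 5000 & between 9900 and 9901 & 10000 \\
		\hline
	\end{tabular}
	\caption{Minimum risk on the complex unit ball}
	\label{tab_risk}
\end{table}

Near $n=d$, most of the gap between the previous bound and the Gaussian risk comes from the bound.
By Corollary~\ref{cor_bound}, the Gaussian design is within the factor $d/(d-1)$ of the optimum for every $n>d$.

\section{Conclusion}\label{sec_concl}
We showed that the uniform distribution on the sphere is an exactly optimal random design at finite sample size.
For $n>d$, the proof separates the risk into a distribution-free mixing law and a conditional mean on level sets, and it compares the latter by a differential inequality.
For $n<d$, the proof combines a projection argument with the inequalities of Maclaurin and H\"{o}lder.

Three questions remain open.
The first is the real case with $n>d$.
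Real designs that satisfy \eqref{constraint} obey the bound \eqref{optimal_risk} but cannot attain it.
We expect the uniform distribution on the real sphere to be optimal.
However, its level sets in $\C^d$ are not spheres, so the inequality \eqref{pointwise} is not tight for it.
The second is whether \eqref{constraint} can be weakened to $\E|x|^2 \leq 1$ when $n>d$, as it can when $n<d$.
This would give the sharp constant in the complex version of Proposition~\ref{prop_mourtada} over all distributions.
The obstacle is that \eqref{trace} uses the constant norm.
The third is whether Theorem~\ref{th_poisson} holds for a fixed sample size.

\appendix
\section{Technical lemmas}
The first lemma is the Piola identity \cite[Section~8.1]{Evans} for Wirtinger derivatives.

\begin{lemma}\label{lem_piola}
	Let $M$ be a smooth invertible matrix function on $\C^d$ such that $\partial_k M_{ij}=\partial_j M_{ik}$ for all $i,j,k$.
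	Then, $A=(\det M)M^{-1}$ satisfies $\sum_j \partial_j A_{ji}=0$ for every $i$.
\end{lemma}
\begin{proof}
	Write $Y=M^{-1}$.
	From $\partial_j \det M=(\det M) \tr (Y \partial_j M)$ and $\partial_j Y=-Y(\partial_j M)Y$,
	\begin{align*}
		\sum_j \partial_j A_{ji} = \det M \sum_{j,a,b} \left( Y_{ba} Y_{ji} - Y_{ja} Y_{bi} \right) \partial_j M_{ab}.
	\end{align*}
	The first factor is antisymmetric in $(j,b)$ and the second is symmetric, so the sum is zero.
\end{proof}

\begin{lemma}\label{lem_convex}
	Let $d \geq 2$, $\kappa>0$, $\lambda \geq 0$ and $c \in \R$.
	On the interval $\{\rho>0 \mid c+\lambda\rho>0\}$, the function
	\begin{align*}
		g(\rho) = \frac{\left( 1+(d-1)\sqrt{1+\kappa/\rho} \right)^2}{c+\lambda\rho}
	\end{align*}
	is decreasing and strictly convex.
\end{lemma}
\begin{proof}
	Monotonicity is clear.
	The function $v(\rho)=\frac{1}{2}\log(1+\kappa/\rho)$ is strictly convex, since $2v''=\rho^{-2}-(\rho+\kappa)^{-2}>0$.
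	The function $v \mapsto \log(1+(d-1)e^{v})$ is strictly increasing and convex, and $-\log(c+\lambda\rho)$ is convex.
	Thus, $\log g$ is strictly convex, and so is $g$.
\end{proof}

\begin{lemma}\label{lem_gamma}
	In the setting of Section~\ref{sec_wide}, let $L$ be the orthogonal projection onto a $p$-dimensional subspace of $\F^d$ with $p \geq k$, regarded as a complex matrix.
	If $\theta$ has the density $\pi^{-d}e^{-|\theta|^2}$, then $a(L\theta)$ has the gamma distribution with shape $p-k+1$ and scale one.
\end{lemma}
\begin{proof}
	For $\F=\C$, the variable $|L\theta|^2$ is a sum of $p$ independent standard exponential variables.
	For $\F=\R$, the vectors $\sqrt{2}\,{\rm Re}(L\theta)$ and $\sqrt{2}\,{\rm Im}(L\theta)$ are independent standard Gaussian vectors in dimension $p$.
	Thus, $a(L\theta)$ is a product of independent chi variables with $p$ and $p-1$ degrees of freedom.
	By the duplication formula, its $s$-th moment is
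	\begin{align*}
		2^s \, \frac{\Gamma((p+s)/2) \, \Gamma((p-1+s)/2)}{\Gamma(p/2) \, \Gamma((p-1)/2)} = \frac{\Gamma(p-1+s)}{\Gamma(p-1)}, \quad s>0.
	\end{align*}
	These moments determine the gamma distribution with shape $p-1$.
\end{proof}

\end{document}
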